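# A one-fibre proof of the polyform description of generalized Killing spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Lazaroiu and Shahbazi proved that constrained generalized Killing spinors of real type are equivalent, up to sign, to polyforms solving an algebraic and differential system. We give a short proof. The square root of the polyform is extracted in a single fibre, using one idempotent, and is then parallel transported. The proof also shows that the algebraic equations need only be imposed at one point and for one test form, and that one of them is redundant.

## 1. The theorem

Let $(M,g)$ be a connected, oriented pseudo-Riemannian manifold of signature $(p,q)$, with $p-q\equiv 0,2 \pmod 8$ and $d=p+q\ge 2$. Thus $d$ is even. Regard $\Lambda=\bigwedge T^*M$ as the Clifford bundle, with the geometric product determined by
$$\theta a=\theta\wedge a+\iota_{\theta^\sharp}a\qquad(\theta\in T^*M).$$
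Sections of $\Lambda$ are called *polyforms*. Let $\pi$ and $\tau$ act on $k$-forms by $(-1)^k$ and $(-1)^{k(k-1)/2}$. Put $T(a)=2^{d/2}a^{(0)}$, where $a^{(0)}$ is the degree-zero part. The volume form is $\nu$, and the Hodge star is defined by $a\wedge *b=\langle a,b\rangle\nu$ for forms of equal degree.

Fix a *strong spin structure*, that is, a spin structure whose group is the spin double cover $\mathrm{Spin}_0(p,q)$ of $\mathrm{SO}_0(p,q)$. Let $S$ be the associated bundle of irreducible real Clifford modules, with spinor connection $\nabla^S$. Let $B$ be an associated *admissible pairing* of types $\sigma,s\in\{\pm1\}$. This means that $B$ is nondegenerate and
$$B(\xi,\eta)=\sigma B(\eta,\xi),\qquad B(a\xi,\eta)=B(\xi,a^t\eta),\qquad a^t:=\pi^{(1-s)/2}\tau(a).$$

We use two standard facts.

* **(F1)** $S$ has rank $2^{d/2}$, and Clifford multiplication $\Lambda\to\operatorname{End}S$ is an isomorphism of algebra bundles. This is the classification of real Clifford algebras [LM, §I.4, in the opposite sign convention].
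* **(F2)** Clifford multiplication and $B$ are parallel for $\nabla^g$ and $\nabla^S$, since both come from $\mathrm{Spin}_0(p,q)$-invariant tensors.

By (F1) we identify endomorphisms of $S$ with polyforms, their *symbols*. We also identify $S\otimes S$ with $\operatorname{End}S=\Lambda$ by
$$(\xi\otimes\eta)\chi=B(\chi,\eta)\,\xi .$$
The *signed squares* of a spinor $\xi$ are $\pm\,\xi\otimes\xi$. Their image is $\mathbb R\xi$.

If a polyform $\alpha$ has rank one everywhere as an endomorphism, its image is a line bundle $L_\alpha\subset S$. Its *spinor class* [CLS, Definition 4.19] is
$$c(\alpha)=w_1(L_\alpha)\in H^1(M;\mathbb Z_2).$$
This class vanishes exactly when $L_\alpha$ is orientable.

Finally, fix $A\in\Omega^1(M,\Lambda)$, a vector bundle $W$, and $Q\in\Gamma(\Lambda\otimes W)$. Put $D=\nabla^S-A$. A *constrained generalized Killing spinor* is a section $\epsilon$ of $S$ with $D\epsilon=0$ and $Q\epsilon=0$. Being parallel, it is either zero or nowhere zero. The equations for a polyform $\alpha$ are
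$$\nabla^g_X\alpha=A_X\alpha+\alpha A_X^t\quad\text{for all }X\in TM,\qquad Q\alpha=0, \tag{1}$$
$$\alpha^t=\sigma\alpha,\qquad \alpha\beta\alpha=T(\alpha\beta)\,\alpha. \tag{2}$$

**Theorem.** *For a polyform $\alpha$, the following are equivalent.*

* **(a)** *$\alpha=\kappa\,\epsilon\otimes\epsilon$ for a sign $\kappa$ and a nonzero constrained generalized Killing spinor $\epsilon$.*
* **(b)** *$\alpha$ is nowhere zero, satisfies (1), satisfies (2) for every polyform $\beta$, and has $c(\alpha)=0$.*
* **(c)** *$\alpha$ satisfies (1) and $\alpha^2=T(\alpha)\alpha$, satisfies (2) for some polyform $\beta$ with $T(\alpha\beta)$ nowhere zero, and has $c(\alpha)=0$.*
* **(d)** *$\alpha$ satisfies (1), satisfies (2) at one point $o$ for one $\beta\in\Lambda_o$ with $T(\alpha_o\beta)\ne0$, and has $c(\alpha)=0$.*

*In (b)–(d), the other conditions force $\alpha$ to have rank one everywhere, so $c(\alpha)$ is defined. The polyform $\alpha$ determines $\kappa$, and determines $\epsilon$ up to sign. If $p-q\equiv0\pmod 8$, then $\epsilon$ has chirality $\mu\in\{\pm1\}$, meaning $\nu\epsilon=\mu\epsilon$, if and only if $*\pi\tau(\alpha)=\mu\alpha$.*

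The equivalence of (a), (b) and (c), with the uniqueness and chirality statements, is the main theorem of Cortés, Lazaroiu and Shahbazi [CLS, Theorem 4.26]. Condition (d) is added here. The abridged statement [CLS, Theorem 1.1] omits $c(\alpha)$ and is treated in Section 4.

## 2. Previous proofs and what is new

The simplest complete proof I know of is the original one. It has three stages.

1. *Rank one in every fibre.* For nonzero trace, this follows because the rank of an idempotent is its trace [CLS, Proposition 2.18]. For zero trace, one multiplies by a small invertible perturbation of the identity and uses the extra equation $\alpha^2=T(\alpha)\alpha$ [CLS, Proposition 2.21].
2. *Lifting.* The cone of squares and the projective squaring map are described [CLS, Propositions 2.10–2.12]. The polyform is then lifted to a spinor field [CLS, Proposition 4.18].
3. *Differentiating the lift.* One shows that $D\epsilon=\omega\otimes\epsilon$ for a one-form $\omega$, and then that $\omega=0$ [CLS, Lemma 4.24].

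Later work builds on this treatment. The thesis [S2] adapts it. The odd-dimensional version [S1] invokes Proposition 2.21 of [CLS], and [G] quotes the algebraic theorem of [CLS]. The complex versions [GS1, GS2] retain the extra quadratic equation, and [GS2] imposes the algebraic equations on all of $M$.

The proof below makes two simplifications.

* **Stage 1 becomes one identity, used at one point.** The element $P=\alpha\beta/\operatorname{tr}(\alpha\beta)$ satisfies $P\alpha=\alpha$. This bounds the rank of $\alpha$ whether or not $\beta$ is invertible. The case distinction, the perturbation and the extra equation all disappear. In [CLS, Proposition 2.22] the extra equation is removed only for special invertible $\beta$, called tamings.
* **Stages 2 and 3 are replaced by parallel transport of one vector.** The resulting spinor is smooth and parallel by construction, and its sign $\kappa$ is automatically constant. We need no geometry of the cone of squares and never differentiate a lifted square root.

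Together these give the weaker criterion (d), which to my knowledge is new.

The ingredients have precedents. Reconstruction of a spinor from its bilinears in dimension four goes back at least to Takahashi [T]. The geometric-product form of the Fierz identities is developed in [LBC]. Papadopoulos and Tsimpis [PT, §4] express the Killing equations for given spinors as parallelism of their tensor products. Passing between parallel spinors and parallel forms by holonomy is classical for the Levi-Civita connection [W, MS]. The use of an idempotent and the two identities (3) below are in [CLS]. No result of these papers is assumed here.

## 3. Proof

### Translating the equations

First,
$$\operatorname{tr}a=T(a),\qquad *\pi\tau(a)=\nu a\qquad(a\in\Lambda). \tag{3}$$
To see this, let $a=e^I$ be a monomial in an orthonormal coframe. If $I\neq\emptyset$, then $a$ anticommutes with some $e^j$: take $j\in I$ if $|I|$ is even, and $j\notin I$ if $|I|$ is odd. So $a$ is conjugate to $-a$ and is traceless, while $\operatorname{tr}1=2^{d/2}$.

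For the second identity, write $\nu=ab$, where $b$ is the complementary monomial up to sign. Then $\tau(a)\nu=\langle a,a\rangle b=*a$. Hence $*\pi\tau(a)=\pi(a)\nu=\nu a$, because $\nu$ anticommutes with one-forms.

Next, $a^t$ is the $B$-adjoint of $a$, so the definition of $\xi\otimes\eta$ gives
$$a(\xi\otimes\eta)b^t=a\xi\otimes b\eta,\qquad (\xi\otimes\eta)^t=\sigma\,\eta\otimes\xi,\qquad \operatorname{tr}(\xi\otimes\eta)=B(\xi,\eta). \tag{4}$$
By (F2) and (4), local sections satisfy
$$\nabla^g_X(\xi\otimes\eta)-A_X(\xi\otimes\eta)-(\xi\otimes\eta)A_X^t=D_X\xi\otimes\eta+\xi\otimes D_X\eta .$$
The linear equations therefore have the following meanings.

* **(i)** $\alpha^t=\sigma\alpha$ says that $\alpha\in S\otimes S$ is a symmetric tensor.
* **(ii)** The differential equation in (1) says that $\alpha$ is parallel for the connection induced by $D$ on $S\otimes S$.
* **(iii)** If $\alpha=\kappa\,\epsilon\otimes\epsilon$ with $\epsilon$ nowhere zero, then $a\alpha=\kappa\,a\epsilon\otimes\epsilon$ vanishes exactly when $a\epsilon$ does.

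Applying (iii) to the components of $Q$ in a local frame of $W$ gives $Q\alpha=0\iff Q\epsilon=0$. Applying it to $a=\nu-\mu$ and using (3) proves the chirality statement.

### The square root in one fibre

**Lemma.** *Let $E\in S_o\otimes S_o$ be symmetric. Suppose that $E\beta E=\lambda E$ for some $\beta\in\Lambda_o$, where $\lambda=\operatorname{tr}(E\beta)\neq0$. Then $E=\kappa\,\xi\otimes\xi$ with $\kappa=\pm1$ and $\xi\ne0$. Moreover, any nonzero signed square $\kappa\,\xi\otimes\xi$ determines $\kappa$ and $\pm\xi$.*

*Proof.* Put $P=E\beta/\lambda$. Then $PE=E$, so $P^2=P$ and $\operatorname{rank}P=\operatorname{tr}P=1$. Since $E=PE$ is nonzero, it has rank one, say $E=\xi\otimes\eta$. Symmetry gives $\eta\in\mathbb R\xi$, and rescaling $\xi$ gives $E=\pm\,\xi\otimes\xi$.

If $\kappa\,\xi\otimes\xi=\kappa'\xi'\otimes\xi'\neq0$, comparing images gives $\xi'=r\xi$. Then $\kappa=\kappa'r^2$, so $\kappa=\kappa'$ and $r=\pm1$. ∎

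### Proof of the Theorem

**(a) ⇒ (b).** The tensor $\alpha=\kappa\,\epsilon\otimes\epsilon$ is nowhere zero, symmetric and parallel. By (i)–(iii) it satisfies (1) and $\alpha^t=\sigma\alpha$. By (4) and (3),
$$\alpha\beta\alpha=\kappa B(\beta\epsilon,\epsilon)\,\alpha=\operatorname{tr}(\beta\alpha)\,\alpha=T(\alpha\beta)\,\alpha. \tag{5}$$
The section $\epsilon$ trivializes $L_\alpha$, so $c(\alpha)=0$.

**(b) ⇒ (c).** Taking $\beta=1$ gives $\alpha^2=T(\alpha)\alpha$. Taking $\beta$ to be the adjoint of $\alpha$ for any positive definite bundle metric on $S$ gives $T(\alpha\beta)=\operatorname{tr}(\alpha\beta)>0$ everywhere.

**(c) ⇒ (d).** Choose any point.

**(d) ⇒ (a).** By (3), (i) and the Lemma, $\alpha_o=\kappa\,\xi\otimes\xi$ with $\xi\neq0$. For a piecewise smooth path $\gamma$ from $o$ to $m$, let $\xi_\gamma\in S_m\setminus\{0\}$ be the $D$-parallel transport of $\xi$. Parallel transport in $S\otimes S$ acts on each factor, and $\alpha$ is parallel by (ii). Hence
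$$\alpha_m=\kappa\,\xi_\gamma\otimes\xi_\gamma . \tag{6}$$
As $M$ is connected, $\alpha$ has rank one everywhere, and $\xi_\gamma$ spans $(L_\alpha)_m$. So far we have not used $c(\alpha)$, which is now seen to be defined.

Since $c(\alpha)=0$, we can orient $L_\alpha$ so that $\xi$ is positive. During transport the vector moves continuously in $L_\alpha$ and never vanishes, so it stays positive. By the Lemma, $\xi_\gamma$ is then the unique positive solution of (6). Therefore
$$\epsilon(m):=\xi_\gamma$$
does not depend on $\gamma$.

On a coordinate ball, $\epsilon$ is obtained by transport along rays from the centre, so it is smooth. It is parallel along every path, so $D\epsilon=0$. Finally, $\alpha=\kappa\,\epsilon\otimes\epsilon$ by (6), and $Q\epsilon=0$ by (iii).

**Uniqueness.** By the Lemma, $\alpha_o$ determines $\kappa$ and $\pm\epsilon(o)$. A parallel section is determined by its value at $o$. ∎

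## 4. The statement without the spinor class

Theorem 1.1 of [CLS] omits the condition $c(\alpha)=0$ and refers to Theorem 4.26 for details. The condition is automatic if $H^1(M;\mathbb Z_2)=0$. In general it can be removed by letting $\alpha$ select the spin structure.

**Corollary.** *Suppose that $\alpha$ satisfies (b), (c) or (d), except possibly for $c(\alpha)=0$. Among the strong spin structures covering the given $\mathrm{SO}_0(p,q)$ frame bundle, there is exactly one, up to equivalence, for which (a) holds with the same symbols $A$ and $Q$.*

*Proof.* The group $H^1(M;\mathbb Z_2)$ acts freely and transitively on the equivalence classes of these spin structures, by multiplying transition functions by a $\{\pm1\}$-valued cocycle (cf. [LM, §II.1]). If $K$ is the Euclidean line bundle defined by the cocycle, then $S$ becomes $S\otimes K$, with Clifford multiplication acting on the first factor.

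Equations (1) and (2) do not change. The image of $\alpha$ becomes $L_\alpha\otimes K$, so the spinor class becomes $c(\alpha)+w_1(K)$. This vanishes for exactly one class $w_1(K)$. Now apply the Theorem. ∎

For a fixed spin structure the condition cannot be dropped. On the flat torus $\mathbb R^2/\mathbb Z^2$, take $s=\sigma=1$, $A=0$, $Q=0$ and $\alpha=1+dx$. Then $\alpha$ is parallel, $\alpha^t=\alpha$, and $\alpha^2=2\alpha=T(\alpha)\alpha$. By the Lemma and the pointwise computation (5), it satisfies (2) for every $\beta$.

Now choose a spin structure whose spinors satisfy $\epsilon(x+1,y)=-\epsilon(x,y)$. A parallel spinor is constant on $\mathbb R^2$, so it is zero. Thus [CLS, Theorem 1.1] must be read either with $c(\alpha)=0$ or with the spin structure free to vary. The Theorem and the Corollary prove both readings.
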